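# A short proof of the oracle bound for learning a regularization parameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chirinos-Rodríguez, De Vito, Molinari, Rosasco and Villa proved that empirical risk minimization over a geometric grid learns a nearly optimal regularization parameter. We prove their theorem from first principles in a few lines, using the inequality $2^{a-b}\le 1+a-b/2$ for $a,b\in[0,1]$. The proof invokes no concentration theorem, estimates no variance and tunes no parameter. It also lowers their constant $13/2$ to $2$, which we show is optimal.

## 1. The theorem

Let $(Y_i,X_i)_{i=1}^n$ be independent copies of a random pair $(Y,X)$ with values in $\mathcal Y\times\mathcal X$. Let $f_\lambda:\mathcal Y\to\mathcal X$, $\lambda>0$, be measurable maps, and let $\ell:\mathcal X\times\mathcal X\to[0,\infty)$ be a measurable loss. Write

$$
L(\lambda)=\mathbb E\,\ell(f_\lambda(Y),X),\qquad 
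\widehat L(\lambda)=\frac1n\sum_{i=1}^n\ell(f_\lambda(Y_i),X_i).
$$

Let $\widehat\lambda$ minimize $\widehat L$ over a grid $\Lambda=\{\lambda_1\le\dots\le\lambda_N\}\subset(0,\infty)$, with ties broken in any measurable way. The assumptions are exactly those of [1].

- **(A1)** $\ell\le M$ for a constant $M>0$.
- **(A2)** There is a function $U:(0,\infty)\to(0,\infty)$ with $L\le U$ that attains its minimum at some $\lambda_*$. There is a nondecreasing $C:[1,\infty)\to[0,\infty)$ with $U(r\lambda_*)\le C(r)U(\lambda_*)$ for all $r\ge1$.
- **(A3)** $\lambda_*\in[\lambda_1,\lambda_N]$ and $\lambda_j=\lambda_1Q^{j-1}$, where $Q=(\lambda_N/\lambda_1)^{1/(N-1)}$.

**Theorem 1.** *Assume (A1)–(A3) and let $\eta\in(0,1)$. With probability at least $1-\eta$,*

$$
L(\widehat\lambda)\le 2\,C(Q)\,U(\lambda_*)+\frac{2M}{n}\log\frac N\eta .
$$

The main theorem of [1] (Theorem 1 there) is the same statement with the larger remainder $\frac{13M}{2n}\log\frac{2N}{\eta}$, so it follows at once.

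## 2. The proof

Let $\mu$ be the smallest grid point with $\mu\ge\lambda_*$. By (A3), $1\le\mu/\lambda_*\le Q$, so (A2) gives $L(\mu)\le U(\mu)\le C(Q)U(\lambda_*)$. Call $\lambda\in\Lambda$ *bad* if

$$
\delta:=\frac{L(\lambda)-2L(\mu)}{2M}>\frac1n\log\frac N\eta .
$$

The theorem's inequality can fail only if $\widehat\lambda$ is bad. So it suffices to show that each bad $\lambda$ is selected with probability at most $\eta/N$.

Fix a bad $\lambda$, and put $a_i=\ell(f_\mu(Y_i),X_i)/M$ and $b_i=\ell(f_\lambda(Y_i),X_i)/M$. These lie in $[0,1]$, where the convex functions $2^x$ and $2^{-x}$ lie below their chords $1+x$ and $1-x/2$. Hence

$$
2^{a_i-b_i}\le(1+a_i)(1-b_i/2)\le 1+a_i-b_i/2. \tag{1}
$$

The right-hand side has mean $1-\delta$. If $\widehat\lambda=\lambda$, then $\sum_i b_i\le\sum_i a_i$, that is, $\prod_i2^{a_i-b_i}\ge1$. By Markov's inequality and the independence of the pairs $(a_i,b_i)$,

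$$
\mathbb P(\widehat\lambda=\lambda)\le\prod_{i=1}^n\mathbb E\,2^{a_i-b_i}\le(1-\delta)^n\le e^{-n\delta}\le\frac\eta N. \qquad\blacksquare
$$

This is the whole proof. It uses nothing from the sections below.

## 3. Earlier proofs, and what is new

Rounding $\lambda_*$ up to the grid is immediate, and we do it as in [1]. The substance of the theorem is an inequality of the form

$$
L(\widehat\lambda)\le 2L_\Lambda+\text{remainder},\qquad L_\Lambda:=\min_{\lambda\in\Lambda}L(\lambda).
$$

Such non-exact oracle inequalities are classical; see Lecué and Mendelson [7] for a general theory. The shortest earlier routes that I know are the following.

**The original proof [1].** It bounds the variance of each loss by $ML(\lambda)$ and quotes a Bernstein-type inequality with two free parameters from [3]. It then tunes these parameters to compare $\widehat L$ with $L$ in both directions on the whole grid, and chains the comparisons. The remainder is $\frac{13M}{2n}\log\frac{2N}\eta$.

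**Blanchard and Massart [2, Theorem 1].** They prove a selection theorem under general margin conditions. The proof applies Bernstein's inequality to loss differences, bounds the standard deviations in terms of the risks, and absorbs the resulting square roots by Young's inequality. Taking $\varphi(x)=x^2$ and $\varepsilon=1/3$ in their statement gives leading factor $2$ and remainder $\frac{5M}n\log\frac N\eta$. This already implies the theorem of [1]. Mitchell and van de Geer [8] obtain related bounds on $\sqrt{L(\widehat\lambda)}$, also from Bernstein's inequality.

**Two multiplicative Chernoff bounds.** This is the textbook route. One proves a lower-tail bound for each competitor, in the style of Catoni [4, §1.2], and an upper-tail bound for the best grid point. One then divides the failure probability among these events and chains the bounds through $\widehat L$. With exponential base $2$ and an equal division, the remainder is $\frac{4M}n\log\frac N\eta$.

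Each of these routes first establishes or quotes a deviation inequality, and then converts it into a statement about the minimizer. Section 2 replaces both stages with a single bound on the probability that one candidate beats another. Its two lines of estimates are about as long as the usual derivation of just one Chernoff tail.

The saving comes from (1). The two losses are computed on the same sample and can be arbitrarily dependent. In the product of the two chords, that dependence appears only in the term $-a_ib_i/2$, which is nonpositive and can be dropped. What remains is linear in the losses, and its mean already contains the quantity $L(\lambda)-2L(\mu)$ that the theorem bounds.

**Credit.** The ingredients are classical. The exponential Markov inequality goes back to Bernstein and Chernoff [5], and the chord bound for the exponential is used by Hoeffding [6]. Excluding bad candidates one at a time, each with probability $(1-\delta)^n$, is the Occam argument [10] for the noiseless case. Mehta and Williamson [9] apply the Chernoff method directly to loss differences. They obtain leading factor $1$ under an additional stochastic mixability assumption, by solving a moment problem. For losses in $\{0,1\}$, our computation reduces to the familiar Chernoff estimate for a walk with steps $-1,0,1$.

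**What is new.** The contribution is the direct proof through (1) for arbitrary bounded nonnegative losses, together with the optimal constant it yields. I have not found this argument in the literature, although one so short may be known informally.

## 4. Other leading factors, and optimality

Changing the base in (1) gives every leading factor greater than $1$.

**Proposition 2.** *Assume (A1) and let $\eta\in(0,1)$. With probability at least $1-\eta$,*

$$
\sqrt{L(\widehat\lambda)}\le\sqrt{L_\Lambda}+\sqrt{\frac Mn\log\frac N\eta}. \tag{2}
$$

*On this event, for all $t>1$,*

$$
L(\widehat\lambda)\le t\,L_\Lambda+\frac t{t-1}\cdot\frac Mn\log\frac N\eta. \tag{3}
$$

*Under (A2) and (A3), $L_\Lambda$ may be replaced by $C(Q)U(\lambda_*)$.*

*Proof.* Now let $\mu$ minimize $L$ on $\Lambda$, and put $q=L(\mu)/M$. Fix $\lambda\in\Lambda$ with $p:=L(\lambda)/M>q$, and define $a_i,b_i$ as before. For $s>1$, the chord bounds give

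$$
s^{a_i-b_i}\le\bigl(1+(s-1)a_i\bigr)\bigl(1-(1-1/s)b_i\bigr)\le1+(s-1)a_i-(1-1/s)b_i .
$$

As in Section 2, it follows that

$$
\mathbb P(\widehat\lambda=\lambda)\le\exp\bigl(n[(s-1)q-(1-1/s)p]\bigr).
$$

Take $s=\sqrt{p/q}$, or let $s\to\infty$ if $q=0$. The bound becomes $\exp(-n(\sqrt p-\sqrt q)^2)$, which is at most $\eta/N$ for every $\lambda$ that violates (2). Summing over these $\lambda$ proves (2).

Inequality (3) follows from $(u+v)^2\le tu^2+\frac t{t-1}v^2$. The last claim follows from the rounding step of Section 2. $\blacksquare$

The coefficient $t/(t-1)$ cannot be replaced by a smaller universal constant, even if a constant factor is allowed inside the logarithm. The case $t=2$ shows that the coefficient $2$ in the remainder of Theorem 1 is optimal.

**Proposition 3.** *Let $t>1$, $0<c<t/(t-1)$ and $K\ge1$. There are a sample size $n$, a number $\eta\in(0,1)$ and a problem satisfying (A1)–(A3) with $M=1$ and $N=2$ such that, however ties are broken,*

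$$
\mathbb P\Bigl(L(\widehat\lambda)>t\,C(Q)U(\lambda_*)+\frac cn\log\frac{KN}\eta\Bigr)>\eta .
$$

*Proof.* Take integers $m\ge1$ and $n>m(t+1/t)$, and put $p=tm/n$ and $q=m/(tn)$. Let $\mathcal X=\mathcal Y=\mathbb R$, $X=0$ and $\ell(x,x')=\min\{1,|x-x'|\}$. Let $Y$ take the values $1,2,0$ with probabilities $p,\ q,\ 1-p-q$. Define

$$
f_\lambda(y)=\mathbf 1\{y=1\}\quad(\lambda<2),\qquad f_\lambda(y)=\mathbf 1\{y=2\}\quad(\lambda\ge2).
$$

Then (A1)–(A3) hold with $\Lambda=\{1,2\}$, $U=L$, $\lambda_*=2$ and $C\equiv1$. In particular, $C(Q)U(\lambda_*)=q$.

Let $E$ be the event that the sample contains exactly $m$ ones and $m+1$ twos. On $E$ the unique empirical minimizer is $\widehat\lambda=1$, so

$$
L(\widehat\lambda)-t\,C(Q)U(\lambda_*)=p-tq=\frac{(t-1)m}{n}. \tag{4}
$$

For fixed $m$, as $n\to\infty$,

$$
\mathbb P(E)=\frac{n!\;p^mq^{m+1}(1-p-q)^{n-2m-1}}{m!\,(m+1)!\,(n-2m-1)!}
\;\longrightarrow\;
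\rho_m:=\frac{m^{2m+1}e^{-m(t+1/t)}}{t\;m!\,(m+1)!}.
$$

Put $\gamma=t+1/t-2=(t-1)^2/t$. By Stirling's formula, $\rho_m\sim e^{-\gamma m}/(2\pi tm)$ as $m\to\infty$.

Set $\eta=e^{-\gamma m}/m^2$. Since $c\gamma<t-1$, we can fix $m$ so large that

$$
\rho_m>\eta\qquad\text{and}\qquad c\log\frac{2K}\eta=c\gamma m+c\log(2Km^2)<(t-1)m .
$$

Then choose $n$ so large that $\mathbb P(E)>\eta$. By (4), $E$ is contained in the event in the statement. $\blacksquare$
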